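# Courant's argument run backwards: a one-page proof of Berkolaiko's nodal bound on discrete and metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko proved that a generic $n$-th eigenfunction of a Schrödinger operator on a discrete or metric graph with $\ell$ independent cycles has between $n-\ell$ and $n$ nodal domains. We prove both bounds, for both kinds of graph, by one argument. We test the equation for the eigenfunction $\psi$ against $u^2/\psi$, and twice solve a homogeneous linear system with more unknowns than equations. The proof uses no theorem about trees, no induction, no auxiliary operator, no interlacing or inertia theorem, and no perturbation. Its equality case shows that, on metric graphs, genericity can be replaced by the assumption that $\psi$ does not vanish on a whole edge.

## 1. The theorem

Let $G=(V,E)$ be a finite connected graph and put $\ell=|E|-|V|+1$. All functions are real.

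**Discrete case.** The graph is simple, and $H$ acts on $\mathbb R^V$ by
$$(Hu)_x=-\sum_{y\sim x}u_y+q_xu_x .$$
The nodal domains of $\psi$ are the components of the subgraphs induced on $\{\psi>0\}$ and on $\{\psi<0\}$.

**Metric case.** The edges are compact intervals, and $H=-d^2/dx^2+q$ with $q$ bounded and measurable. Some vertices of degree one may carry the Dirichlet condition $u(v)=0$. At every other vertex, $u$ is continuous and
$$\sum_{e}\partial_eu(v)=a_v\,u(v),\qquad a_v\in\mathbb R. \tag{1}$$
Here $e$ runs over the edge-ends at $v$, and $\partial_e$ is the derivative away from $v$. This includes all the potentials and vertex conditions of [B1]. The nodal domains of $\psi$ are the components of $\{\psi\ne0\}$.

In both cases $H$ has eigenvalues $\lambda_1\le\lambda_2\le\cdots$ and an orthonormal basis of eigenfunctions $\psi_1,\psi_2,\dots$

**Theorem 1** (Berkolaiko [B1]). *Suppose that $\lambda_n$ is simple and that $\psi_n$ is nonzero at every vertex, Dirichlet vertices excepted. Then the number $\nu$ of nodal domains of $\psi_n$ satisfies*
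$$n-\ell\le\nu\le n .$$

## 2. Earlier proofs and what is new

The upper bound is Courant's theorem. See [DGLS] for discrete graphs and [GSW] for metric graphs. The tree case is due to Fiedler [F] in the discrete setting (see also [Bı]). In the metric setting it is due to Pokornyi, Pryadiev and Al-Obeid [PPA] and to Schapotschnikow [S].

Berkolaiko [B1] quotes the upper bound and the theorem for metric trees, and treats discrete trees by a Riccati recursion. He then cuts the cycles, modifies the operator so that $\psi_n$ remains an eigenfunction, and compares spectra by min–max. Perturbations keep the problems generic. The two settings have separate proofs.

**Discrete graphs.** Several short proofs are now known, and each also gives more than the discrete half of Theorem 1.

- Colin de Verdière [C] uses Fiedler's substitution $u=f\psi$, Sylvester's law of inertia, and a Hodge decomposition for an indefinite form on the edges. Berkolaiko, Bronski and Goresky [BBG] derive the bound from an exact inertia formula on the cycle space.
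- Ge and Liu [GL] and McKenzie and Urschel [MU] combine the same substitution with Sylvester's law and inertia estimates for signed Laplacians.
- Lin [L] gives the shortest self-contained proof I know. He proves the upper bound for matrices with arbitrary signs, using congruence, Cauchy interlacing and the Laplacian of a contracted graph. He then applies it to $-H$.

The last three papers obtain the lower bound by counting the eigenvalues *above* $\lambda_n$. A metric graph has infinitely many of these.

**Metric graphs.** The shortest published route I know starts from the proof for trees by Berkolaiko and Kuchment [BK1], [BK2, §5.2.2]; see also [B2, §4]. That proof uses induction over subtrees and Dirichlet interlacing. One then cuts cycles and compares spectra as in [B1].

**What is new.**

1. Section 3 proves all of Theorem 1 by one argument. The lower bound comes from a single linear system in $\operatorname{span}(\psi_1,\dots,\psi_{n-1})$, which is finite-dimensional in both settings. In the discrete case this removes the inertia theory from proofs that were already short. The larger saving is in the metric case, where the tree theorem, the modified operators and the spectral comparisons all disappear.
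2. Section 4 proves the metric theorem for multiple eigenvalues and for eigenfunctions with zeros at vertices. I have not found that lower bound in the literature.

**What is borrowed.** The identity in the Lemma below is classical. Its discrete form goes back to Fiedler and appears in [DR] and [C]. Its continuous form is the identity of Jacobi and Picone, and the test function $u^2/\psi$ is a standard device for positive solutions of elliptic equations [AH]. Here we use it for a sign-changing $\psi$.

Step 1 below is Courant's argument, and Step 3 is the usual Euler count. In the discrete case, Step 2 is the elementary core of the index computation in [C]. In the metric case it reflects a familiar fact about nodal partitions (see [BBRS]): $\lambda_n$ becomes the lowest eigenvalue when Dirichlet conditions are imposed at the zeros. We need neither that operator, nor a theorem on ground states, nor interlacing.

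## 3. Proof of Theorem 1

### Notation and two textbook facts

Write $\lambda=\lambda_n$ and $\psi=\psi_n$. The bilinear form of $H-\lambda$ is
$$
Q(u,w)=
\begin{cases}
\displaystyle-\sum_{xy\in E}(u_xw_y+u_yw_x)+\sum_{x\in V}(q_x-\lambda)u_xw_x &\text{(discrete)},\\[3mm]
\displaystyle\int_G u'w'+\int_G(q-\lambda)uw+\sum_{v}a_vu(v)w(v)&\text{(metric)},
\end{cases}
$$
where the last sum is over the non-Dirichlet vertices.

On a discrete graph, call every function *admissible*. On a metric graph, call a function admissible if it is continuous, vanishes at the Dirichlet vertices, and is $C^1$ with bounded derivative outside a finite set. Such functions are Lipschitz, so they lie in the form domain. Eigenfunctions are $C^1$ on each closed edge and are therefore admissible.

The first fact is the spectral theorem (see [BK2, §§1.4, 3.1] for the metric setting). For admissible $u$ and $w$,
$$Q(u,w)=\sum_k(\lambda_k-\lambda)\langle u,\psi_k\rangle\langle w,\psi_k\rangle. \tag{2}$$
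In particular, $Q(\psi,w)=0$.

The second fact, needed only in the metric case, is uniqueness for the initial value problem $\psi''=(q-\lambda)\psi$. Our $\psi$ does not vanish identically on any edge, since each edge either has a non-Dirichlet endpoint or is the whole graph. By uniqueness, $\psi'\neq0$ at each zero. So the zeros are simple, and there are finitely many.

### The identity

**Lemma.** *Let $u$ be admissible and vanish wherever $\psi$ does. Put $f=u/\psi$ on $\{\psi\neq0\}$. Then*
$$
Q(u,u)=
\begin{cases}
\displaystyle\sum_{xy\in E}\psi_x\psi_y\,(f_x-f_y)^2&\text{(discrete)},\\[3mm]
\displaystyle\int_G(\psi f')^2&\text{(metric)}.
\end{cases}\tag{3}
$$

*Proof.* Let $w=u^2/\psi=fu$, extended by $0$ at the zeros of $\psi$. In the metric case $f$ is bounded, because $u$ is Lipschitz and vanishes at the zeros of $\psi$, which are simple. Hence $w$ is continuous and $w'=2fu'-f^2\psi'$ is bounded. So $w$ is admissible in both cases, and
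$$Q(u,u)=Q(u,u)-Q(\psi,w).$$
Since $u^2=\psi w$, all terms containing $q-\lambda$ or $a_v$ cancel on the right. In the discrete case, the edge $xy$ leaves
$$-2u_xu_y+\psi_xw_y+\psi_yw_x=\psi_x\psi_y(f_x-f_y)^2.$$
In the metric case, the remaining integrand is
$$u'^2-\psi'w'=(u'-f\psi')^2=(\psi f')^2. \qquad\square$$

### The count

A *node* is an edge $xy$ with $\psi_x\psi_y<0$ in the discrete case, and a zero of $\psi$ inside an edge in the metric case. Let $s$ be the number of nodes.

**Step 1: $\nu\le n$.** The functions $u=f\psi$ with $f$ constant on each nodal domain form a $\nu$-dimensional space of admissible functions. They satisfy $Q(u,u)\le0$ by (3): only nodes contribute to the sum, and the integral is zero.

If $\nu>n$, some nonzero $u$ in this space is orthogonal to $\psi_1,\dots,\psi_n$. Since $\lambda_k>\lambda$ for $k>n$, formula (2) gives $Q(u,u)>0$, a contradiction.

**Step 2: $s\ge n-1$.** Impose on $u$ one linear equation for each node:
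$$\frac{u_x}{\psi_x}=\frac{u_y}{\psi_y}\ \text{ at a discrete node }xy,\qquad u(z)=0\ \text{ at a metric node }z. \tag{4}$$
Every admissible solution satisfies $Q(u,u)\ge0$ by (3): no node contributes to the sum, and the integral is nonnegative.

If $s<n-1$, the system (4) has a nonzero solution $u\in\operatorname{span}(\psi_1,\dots,\psi_{n-1})$. Since $\lambda_k<\lambda$ for $k<n$, formula (2) gives $Q(u,u)<0$, a contradiction.

**Step 3: $\nu\ge n-\ell$.** Cut $G$ at its nodes. In the discrete case this deletes $s$ edges. In the metric case it adds $2s$ vertices and $s$ edges. The components of the resulting graph correspond to the nodal domains. The number of components of any graph is at least its number of vertices minus its number of edges. With Step 2, this gives
$$\nu\ \ge\ |V|-|E|+s\ =\ s+1-\ell\ \ge\ n-\ell .$$

This proves Theorem 1. $\blacksquare$

## 4. Removing genericity

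This section is not needed for Theorem 1. Call $\psi$ *fully supported* if it has no zero entry (discrete case), or if it does not vanish identically on any edge (metric case). In the metric case, zeros at vertices are allowed.

**Theorem 2.** *Let $\psi$ be a fully supported eigenfunction with $\nu$ nodal domains, whose eigenvalue $\lambda$ has any multiplicity. Let $n$ be the number of eigenvalues $\le\lambda$, counted with multiplicity. Then $n-\ell\le\nu\le n$.*

The discrete case is known [DGLS, XY]. We include it because it takes only a few lines.

*Proof.* Normalize $\psi$ and choose the eigenbasis so that $\psi=\psi_n$. In the metric case, uniqueness again shows that $\psi$ has finitely many zeros, with $\partial_e\psi(z)\neq0$ in every direction $e$ at every zero $z$. So the Lemma and Step 1 hold as written, and $\nu\le n$.

Let $U=\operatorname{span}(\psi_1,\dots,\psi_{n-1})$. By (2), $Q(u,u)\le0$ for all $u\in U$. Also, $U$ contains no nonzero multiple of $\psi$.

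*Discrete case.* If $u\in U$ solves (4), every term in (3) is nonnegative, and hence zero. So $f$ is constant on the connected graph $G$, which forces $u=0$. Thus $s\ge n-1$, and Step 3 applies.

*Metric case.* Make every zero inside an edge a vertex of degree two with $a_v=0$. This changes neither $H$ nor $\ell$. Let $d_z$ be the degree of the zero $z$, and now put
$$s=\sum_{z:\,\psi(z)=0}(d_z-1).$$
Splitting each zero $z$ into $d_z$ vertices of degree one adds $s$ vertices and no edges. As in Step 3, $\nu\ge s+1-\ell$. It remains to show that $s\ge n-1$.

At each zero $z$, require of $u\in U$ that
$$u(z)=0\quad\text{and the }d_z\text{ ratios }\ \frac{\partial_eu(z)}{\partial_e\psi(z)}\ \text{ are equal.} \tag{5}$$
This takes only $d_z-1$ linear equations:

- If $d_z=1$, then $z$ is a Dirichlet vertex, since otherwise (1) would give $\partial_e\psi(z)=0$. So (5) is automatic.
- If $d_z\ge2$, impose $u(z)=0$ and the $d_z-2$ equations that make the first $d_z-1$ ratios equal. By (1), $\sum_e\partial_eu(z)=0=\sum_e\partial_e\psi(z)$, so the last ratio equals the others.

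Let $u\in U$ solve all $s$ equations. By (3), $\int_G(\psi f')^2=Q(u,u)\le0$, so $f$ is constant on each nodal domain. The ratios in (5) are the limits of $f$ at $z$ along the edges. Hence $f$ extends to a continuous function on $G$ with finitely many values. It is therefore constant, and $u=0$. Thus $s\ge\dim U=n-1$. $\blacksquare$

Both bounds are attained on trees. On a circle with $q=0$, the $k$-th distinct positive eigenvalue is double, with $n=2k+1$ and $\nu=2k=n-\ell$. Full support cannot be dropped: the star graphs in [B1, §3.4] have eigenfunctions that vanish on whole edges and for which $n-\nu$ is arbitrarily large.

## References

[AH] W. Allegretto, Y. X. Huang, *A Picone's identity for the p-Laplacian and applications*, Nonlinear Anal. 32 (1998), 819–830.

[BBRS] R. Band, G. Berkolaiko, H. Raz, U. Smilansky, *The number of nodal domains on quantum graphs as a stability index of graph partitions*, Comm. Math. Phys. 311 (2012); arXiv:1103.1423.

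[B1] G. Berkolaiko, *A lower bound for nodal count on discrete and metric graphs*, Comm. Math. Phys. 278 (2008), 803–819; arXiv:math-ph/0611026.

[B2] G. Berkolaiko, *An elementary introduction to quantum graphs*, arXiv:1603.07356.

[BBG] G. Berkolaiko, J. C. Bronski, M. Goresky, *Cycle intersection form and oscillation of graph eigenfunctions*, arXiv:2507.22200.

[BK1] G. Berkolaiko, P. Kuchment, *Dependence of the spectrum of a quantum graph on vertex conditions and edge lengths*, arXiv:1008.0369.

[BK2] G. Berkolaiko, P. Kuchment, *Introduction to Quantum Graphs*, Amer. Math. Soc., 2013.

[Bı] T. Bıyıkoğlu, *A discrete nodal domain theorem for trees*, Linear Algebra Appl. 360 (2003), 197–205.

[C] Y. Colin de Verdière, *Magnetic interpretation of the nodal defect on graphs*, Anal. PDE 6 (2013); arXiv:1201.1110.

[DGLS] E. B. Davies, G. M. L. Gladwell, J. Leydold, P. F. Stadler, *Discrete nodal domain theorems*, Linear Algebra Appl. 336 (2001), 51–60.

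[DR] A. M. Duval, V. Reiner, *Perron–Frobenius type results and discrete versions of nodal domain theorems*, Linear Algebra Appl. 294 (1999), 259–268.

[F] M. Fiedler, *Eigenvectors of acyclic matrices*, Czechoslovak Math. J. 25 (1975), 607–618.

[GL] C. Ge, S. Liu, *Symmetric matrices, signed graphs, and nodal domain theorems*, Calc. Var. Partial Differential Equations 62 (2023), Article 137.

[GSW] S. Gnutzmann, U. Smilansky, J. Weber, *Nodal counting on quantum graphs*, Waves Random Media 14 (2004); arXiv:nlin/0305020.

[L] J. C.-H. Lin, *Congruent quotient matrix, nodal domain, and nodal count*, arXiv:2611.00789.

[MU] T. McKenzie, J. Urschel, *Nodal decompositions of a symmetric matrix*, Int. Math. Res. Not. (2024); arXiv:2305.10598.

[PPA] Yu. V. Pokornyi, V. L. Pryadiev, A. Al-Obeid, *On the oscillation of the spectrum of a boundary value problem on a graph*, Math. Notes 60 (1996).

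[S] P. Schapotschnikow, *Eigenvalue and nodal properties on quantum graph trees*, Waves Random Complex Media 16 (2006), 167–178.

[XY] H. Xu, S.-T. Yau, *Nodal domain and eigenvalue multiplicity of graphs*, J. Comb. 3 (2012), 609–622.
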